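# A sharp threshold for high-dimensional Ising model selection on graphs of unbounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the graph of an Ising model on $p$ vertices can be recovered from $O(\log p)$ samples, with no restriction on the degrees. Consider any class of graphs closed under subgraphs and disjoint unions, with couplings of arbitrary sign whose magnitudes lie in a fixed interval $[\alpha,\beta]$. Let $\beta_c$ be the inverse temperature above which the ferromagnets on the class contain pairs of spins that agree with probability arbitrarily close to one. For $\beta<\beta_c$, we recover the signed graph from $O(\log p)$ samples in polynomial time, with an absolute exponent. For $\beta>\beta_c$, no estimator succeeds with $O(\log p)$ samples. The method needs no bound on the width, no incoherence condition and no correlation decay. It removes vertices in rounds, combining $\ell_1$-constrained logistic regression with approximate separators computed in the random-cluster model. For $\beta<\beta_c/2$ it runs in time $O(p^2\log^2p)$.

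## 1. Introduction

An Ising model describes $p$ binary variables that interact in pairs along the edges of a graph. In many applications the graph is the object of interest, and it must be estimated from far fewer than $p$ observations. Ravikumar, Wainwright and Lafferty [20] showed that $\ell_1$-regularized logistic regression does so from order $d^3\log p$ samples, where $d$ is the maximum degree. Their result requires eigenvalue and incoherence conditions on the Fisher information. Bento and Montanari [3] found that these conditions can fail at low temperature, and asked which graphical models are really difficult to learn.

One line of work replaces the conditions of [20] by a bound on the degree or on the *width* $\max_u\sum_v|\theta_{uv}|$. Bresler, Mossel and Sly [5] used exhaustive search, and Bresler [4] obtained nearly quadratic time. Interaction screening [25], multiplicative weights [17] and logistic regression [27] attain sample sizes that are logarithmic in $p$ and exponential in the width. The exponential cannot be avoided in the worst case [21]. Some spin glasses of large width are also learnable, from polynomially many samples [6, 12].

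Bounded width is not necessary, however. Trees can be learned whatever their degrees [8]. So can graphs with few short paths between any two vertices, provided that correlations decay along long paths [1, 26]. Anandkumar, Tan and Willsky [2] asked what is possible for growing degrees beyond correlation decay. Tandon and Ravikumar [23] treated graphs with a few hubs. In the other direction, Shanmugam, Tandon, Dimakis and Ravikumar [22] showed that many disjoint short paths force two spins to agree, which makes selection difficult. To our knowledge, no necessary and sufficient condition has emerged from this work.

Our main contribution is to show that a locked pair of spins is the only obstruction to logarithmic sample complexity. Replace each coupling by its absolute value and increase it by an arbitrarily small fixed percentage. If every two spins of this ferromagnet still disagree with probability bounded below, then the original signed graph can be recovered from $O(\log p)$ samples in polynomial time. A matching converse locates the threshold for every class of graphs closed under subgraphs and disjoint unions. For outerplanar graphs, for example, the threshold is $\frac12\log2$.

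Regressing each spin on all the others cannot give such a result. If two adjacent hubs each have $m$ leaves, then each hub is almost determined by its own leaves. Its conditional likelihood carries only $e^{-\Omega(m)}$ Fisher information about the central edge. We therefore discard a vertex once its edges are known, and handle the interactions that pass through discarded vertices separately. This takes three ingredients.

* An entropy argument shows that every set of vertices contains many that are weakly tied to the rest of the set.
* An influence inequality shows that the indirect interactions of such a vertex can be blocked by conditioning on a bounded set of spins and reweighting a bounded set of edges.
* Neighbors are read from the level sets of the fitted regression function, so no restricted eigenvalue condition is needed.

Section 2 gives background, and Section 3 states the results and the method. Section 4 analyzes the method when low-order sample marginals are accurate, and Section 5 shows that they are. Section 6 contains the converse and examples, and Section 7 treats extensions. We conclude in Section 8.

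**Notation.** We write $V=\{1,\dots,p\}$ with $p\ge2$, and $U\setminus u$ for $U\setminus\{u\}$. For an edge $e=uv$ we put $x_e=x_ux_v$. Absolute values of vectors and inequalities between them are entrywise. A *constant* depends only on the parameters $(\alpha,\delta,\eta)$ of Section 3.1, and $O(\cdot)$ hides constants. Arithmetic operations have unit cost.

## 2. Background and problem formulation

### 2.1. Ising model selection

As in [20], we observe $n$ independent samples from

$$
\mathbb P_\theta(x)\propto\exp\Big\{\sum_{e\in E}\theta_ex_e\Big\},\qquad x\in\{-1,1\}^V,
$$

where $\theta_e\ne0$ for $e\in E$. The goal is to recover $E$ and the signs of the couplings. Our measure of difficulty is

$$
\Delta(\theta):=\min_{u\ne v}\mathbb P_{|\theta|}(X_u\ne X_v).
$$

### 2.2. Random-cluster measures

Give each edge a weight $y_e\ge0$, with weight zero meaning that the edge is deleted. A configuration $\omega\in\{0,1\}^E$ declares each edge open (1) or closed (0). For $U\subseteq V$, let $k_U(\omega)$ count the open clusters that do not meet $U$. The random-cluster measure *wired on $U$* is

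$$
\phi^U_y(\omega)\propto2^{k_U(\omega)}\prod_ey_e^{\omega_e}.
$$

We write $A\nleftrightarrow B$ if no open path of the graph joins $A$ to $B$. The wiring itself is never counted as part of a path. We use four known facts; the first two can be found in [14] or checked directly.

**(R1) Monotonicity.** The measure $\phi^U_y$ satisfies the FKG inequality and is stochastically increasing in $y$ and $U$. Conditioning on some edges gives a random-cluster measure on the graph with those edges contracted or deleted. This conditional measure is increasing in the conditioning. Given the states of any other edges, the odds that $e$ is open lie in $[y_e/2,y_e]$. If the weights of a set $\Gamma$ of edges are multiplied by $e^t$, then

$$
\frac{d}{dt}\phi(A)=\sum_{e\in\Gamma}\operatorname{Cov}(\omega_e,1_A).
$$

**(R2) The Edwards–Sokal coupling** [9]. The weights of $\theta$ are $y_e=e^{2|\theta_e|}-1$. Given $X\sim\mathbb P_\theta$, open each edge with $\theta_eX_e>0$ independently with probability $y_e/(1+y_e)$, and close the others. Given $\omega$, the spins of each cluster are determined up to a sign, and these signs are independent and uniform.

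Given $X_U$, the law of $\omega$ is $\phi^U_y$ conditioned on the event that some spin configuration extending $X_U$ satisfies all open edges. This event is decreasing. Hence, for any edge set $\Gamma$ not containing $e$,

$$
\mathbb P(\omega_e=1\mid X_U,\omega_\Gamma)\le\phi^U_y(\omega_e=1\mid\omega_\Gamma).\tag{1}
$$

In particular, $\omega$ is dominated by $\phi^U_y$ for every $U$. For $\theta\ge0$ we have $\mathbb P_\theta(X_u\ne X_v)=\frac12\phi^\emptyset_y(u\nleftrightarrow v)$. Thus $\Delta(\theta)$ is nonincreasing in $|\theta|$.

**(R3) Influences** (Graham and Grimmett [13, Theorem 5.1]). Let $\mu$ be a positive measure on a finite cube that satisfies the FKG lattice condition, such as a random-cluster measure with positive weights. For a nontrivial increasing event $A$, put $I(e)=\mu(A\mid\omega_e=1)-\mu(A\mid\omega_e=0)$. There is a universal $c_*>0$ such that

$$
\sum_e\operatorname{Cov}(\omega_e,1_A)\ge c_*\Big(\min_e\operatorname{Var}\omega_e\Big)\operatorname{Var}(1_A)\log\frac1{2\max_eI(e)}.\tag{2}
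$$

**(R4) Sampling** [10, 19]. The measure $\phi^U_y$ can be sampled to any fixed total variation accuracy in polynomial time, with an absolute exponent. Hence probabilities can be estimated to constant additive accuracy, with polynomially small failure probability, from $O(\log p)$ draws.

### 2.3. Constrained logistic regression

For $u\in U$, let $f_a(z)=a_0+\sum_{v\in U\setminus u}a_vz_v$. Under a law $Q$, the logistic loss of a function $f$ of $Z=X_{U\setminus u}$ is

$$
\mathcal L_Q(f)=\mathbb E_Q\log\big(1+e^{-2X_uf(Z)}\big).
$$

It is minimized by the *local field* $f^*(Z)=\operatorname{artanh}\mathbb E_Q[X_u\mid Z]$, where it equals the conditional entropy of $X_u$ given $Z$. The integrand has second derivative $\cosh^{-2}f$. So if $|f|,|f^*|\le B$, then

$$
\frac{\mathbb E_Q(f-f^*)^2}{2\cosh^2B}\le\mathcal L_Q(f)-\mathcal L_Q(f^*)\le\frac{\mathbb E_Q(f-f^*)^2}{2}.\tag{3}
$$

A *regression of radius $R$* means $j$ steps of the Frank–Wolfe algorithm, started at zero, over the ball $\|a\|_1\le R$. Its output has at most $j$ nonzero coefficients, and its loss is within $8R^2/j$ of the minimum over the ball [16, Theorem 1].

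## 3. Method and theoretical guarantees

### 3.1. Assumptions

Fix $\alpha,\delta,\eta\in(0,1)$.

**(A1) Minimum coupling.** Every edge satisfies $|\theta_e|\ge\alpha$.

**(A2) No locked pair.** We have $\Delta((1+\eta)\theta)\ge\delta$.

From now on $y$ denotes the weights of the true parameter $\theta$, and $\tau:=\frac15\log(1+\eta)$. By convexity, $e^{5\tau}y_e\le e^{2(1+\eta)|\theta_e|}-1$. Therefore the ferromagnet $Y$ with weights $e^{5\tau}y$ satisfies

$$
\mathbb P(Y_u\ne Y_v)\ge\delta\qquad\text{for all }u\ne v.\tag{4}
$$

For an edge $e=uv$, this probability is at most $1/(2+e^{5\tau}y_e)$. Thus

$$
y_e\ge2\alpha,\qquad1+e^{5\tau}y_e\le1/\delta,\qquad|\theta_e|\le\beta_0:=\tfrac12\log(1/\delta).\tag{5}
$$

### 3.2. Statement of main result

**Theorem 1.** *There is an absolute constant $c$ such that, for all $\alpha,\delta,\eta\in(0,1)$, the following hold for some $C=C(\alpha,\delta,\eta)$.*

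*(a) A randomized algorithm, given $(\alpha,\delta,\eta)$ and $n=\lceil C\log p\rceil$ samples from any model satisfying* (A1) *and* (A2)*, recovers the signed edge set with probability at least $1-1/p$. Its running time is at most $Cp^c$.*

*(b) If moreover $\Delta(2(1+\eta)\theta)\ge\delta$, the running time can be reduced to $Cp^2\log^2p$.*

To state the threshold, let $\mathcal G$ be a nonempty class of finite graphs closed under isomorphism, subgraphs and disjoint unions. Write $\beta1_G$ for the parameter equal to $\beta$ on every edge of $G$, and define

$$
\beta_c(\mathcal G):=\sup\Big\{\beta\ge0:\ \inf_{G\in\mathcal G}\Delta(\beta1_G)>0\Big\}\in[0,\infty].
$$

Fix $0<\alpha\le\beta$. Consider all models on $p$ vertices whose graph lies in $\mathcal G$ and whose couplings satisfy $\alpha\le|\theta_e|\le\beta$. Let $n^*(p)$ be the least sample size at which some estimator recovers the graph of each such model with probability at least $3/4$.

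**Corollary 1 (Sharp threshold).**

*(a) If $\beta<\beta_c(\mathcal G)$, then $n^*(p)=O(\log p)$, and this rate is attained in time $O(p^c)$. If $\beta<\beta_c(\mathcal G)/2$, it is attained in time $O(p^2\log^2p)$.*

*(b) If $\beta>\beta_c(\mathcal G)$, then $n^*(p)/\log p\to\infty$. This holds even if all couplings are known to equal $\beta$.*

In (a), the implied constants depend on $\mathcal G$, $\alpha$ and $\beta$.

**Remarks.** (a) Suppose that every two vertices are separated by a set of edges with $\sum|\theta_e|\le\lambda$. Closing these edges shows that $\Delta(t\theta)\ge\frac12e^{-2t\lambda}$ for all $t>0$. So Theorem 1(b) applies to every model of bounded width that satisfies (A1). It also applies, at every temperature, to graphs of bounded local edge-connectivity, which may have many vertices of large degree.

(b) Condition (A2) allows long-range order. It asks only that correlations stay away from one.

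(c) The constant $C$ is computable, but our proof gives a bound of tower type, as in arguments based on regularity lemmas. The theorem determines where logarithmic sample complexity is possible. On models of bounded width, the constants in [17, 25, 27] are far better.

### 3.3. The method

The constants $\rho,R_1,R_2,\varepsilon,j$ below are fixed in Section 4. Let $\widehat{\mathbb P}$ be the empirical distribution.

The method maintains a set $U$ of active vertices, initially $V$. It also maintains a graph $H$ of discovered edges, initially empty, with estimates $\widehat\theta_e$. Put $\widehat y_e=\exp(2|\widehat\theta_e|+4\varepsilon)-1$. While $|U|\ge2$, a round applies the following steps to each $u\in U$.

1. **Isolation test.** On $H$, estimate $\phi^U_{e^{2\tau}\widehat y}(u\nleftrightarrow U\setminus u)$ to within $\rho/4$. Skip $u$ if the estimate is below $3\rho/4$.

2. **Degree test.** Regress $X_u$ on $X_{U\setminus u}$ under $\widehat{\mathbb P}$ with radius $R_1$. Skip $u$ if the empirical loss is below $\rho/2$.

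3. **Separation.** Compute the sets $S\subseteq V\setminus U$ and $F\subseteq E(H)$ of Lemma 4 below. Define
$$
\widehat\nu(x)\propto\widehat{\mathbb P}(x)\exp\Big\{-\sum_{e\in F}\widehat\theta_ex_e\Big\}.
$$

4. **Candidates.** For each $x\in\{-1,1\}^S$, regress $X_u$ on $X_{U\setminus u}$ with radius $R_2$ under the balanced law
$$
\widehat Q_x=\tfrac12\,\widehat\nu(\cdot\mid X_S=x,X_u=1)+\tfrac12\,\widehat\nu(\cdot\mid X_S=x,X_u=-1).
$$
Let $T$ be the set of vertices used by these fits. Let $L$ consist of all $v\in U\setminus u$ such that $|\mathbb E_{\widehat\nu}[X_v\mid X_{S\cup T}=w]|\ge1-\rho/8$ for some $w$.

5. **Estimation.** For $v\in L$, condition $\widehat\nu$ on all spins in $(S\cup L)\setminus v$ being $+1$. Let $\widehat\theta_{uv}$ be one quarter of the log odds ratio of $(X_u,X_v)$ under this law. Accept the edge $uv$ if $|\widehat\theta_{uv}|\ge\alpha/2$.

At the end of the round, the accepted edges are added to $H$; if an edge has two estimates, either is kept. The vertices that were not skipped are removed from $U$. The output is $H$ with the signs of $\widehat\theta$. The method aborts if it meets an undefined quantity or exceeds the time bound of Theorem 1.

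The reweighting in step 3 is a form of interaction screening [25], applied to a set of edges other than the star at $u$. Conditioning on an approximate separator follows [1]. Here the separator is computed from the part of the graph already learned.

## 4. Analysis under assumptions on the sample marginals

Define the event

$$
\mathcal M(r,\xi):=\big\{|\widehat{\mathbb P}(X_B=x)-\mathbb P_\theta(X_B=x)|\le\xi\ \text{ for all }|B|\le r\text{ and all }x\big\}.
$$

**Proposition 1.** *Assume* (A1) *and* (A2)*. There are constants $r$ and $\xi>0$ such that, whenever $\mathcal M(r,\xi)$ holds, the method recovers the signed edge set with probability at least $1-1/(2p)$ over its internal randomness. Each round then removes at least half of $U$, and $|E|=O(p)$.*

### 4.1. Key technical results

The following lemmas are proved in the appendices. The first supplies vertices that can be removed.

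**Lemma 1 (Isolation).** *There is a constant $\rho\in(0,1/2]$ such that, for every $U$ with $|U|\ge2$, at least half of the vertices $u\in U$ satisfy*

$$
\phi^U_{e^{3\tau}y}(u\nleftrightarrow U\setminus u)\ge\rho.
$$

We call these vertices *loose in $U$*. For $u\in U$ and $S\subseteq V\setminus U$, let $A_S$ be the event that an open path avoiding $S$ joins $u$ to $U\setminus u$.

**Lemma 2 (Screening).** *Let $\theta'$ be any parameter, with weights $y'$, and put*

$$
f(x,z)=\operatorname{artanh}\mathbb E_{\theta'}[X_u\mid X_S=x,\ X_{U\setminus u}=z].
$$

*For all $x,z,z'$,*

$$
\tanh\big(\tfrac12|f(x,z)-f(x,z')|\big)\le\phi^{U\cup S}_{y'}(A_S).
$$

Taking $S=\emptyset$ and $z'=-z$, and using spin-flip symmetry, gives

$$
\mathbb P_{\theta'}(X_u=\pm1\mid X_{U\setminus u})\ge\tfrac12\phi^U_{y'}(u\nleftrightarrow U\setminus u).\tag{6}
$$

**Lemma 3 (Nondegeneracy).** *Suppose $|\theta'|\le|\theta|$.*

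*(a) For all $B$ and $x$, we have $\mathbb P_{\theta'}(X_B=x)\ge(\rho/2)^{|B|}$.*

*(b) For any nonempty event $A$, at most $(16/\rho)\log(2/\mathbb P_{\theta'}(A))$ vertices $v$ satisfy $|\mathbb E_{\theta'}[X_v\mid A]|\ge1-\rho/4$.*

The next lemma is where the margin $\eta$ lets us block indirect interactions with a bounded set.

**Lemma 4 (Separation).** *For each constant $\varepsilon\in(0,1)$ there are a constant $s$ and a randomized procedure with the following property. Let $u\in U$, and let $H$ be a graph in which every edge has an endpoint outside $U$. Suppose its weights satisfy $\widehat y_e\ge2\alpha$, $e^{2\tau}\widehat y_e\le1/\delta$ and*

$$
\phi^U_{e^{2\tau}\widehat y}(u\nleftrightarrow U\setminus u)\ge\rho/2.
$$

*The procedure uses $O(\log^2p)$ random-cluster draws. With probability at least $1-1/(8p^2)$, it returns $S\subseteq V\setminus U$ and $F\subseteq E(H)$, each of size at most $s$, such that*

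$$
\phi^{U\cup S}_{y'}(A_S)\le\varepsilon/4
$$

*for all weights $y'$ on $H$ with $y'\le\widehat y$ everywhere and $y'\le\widehat y/2$ on $F$.*

The last lemma shows that a vertex with many active neighbors is easy to predict.

**Lemma 5 (Large degrees).** *There are constants $R_1$ and $M$ with the following property. Let $H$ consist of the true edges with an endpoint outside $U$, and suppose that $\phi^U_y(u\nleftrightarrow U\setminus u)\ge\rho/2$ on $H$. If $u$ has at least $M$ neighbors in $U$, then*

$$
\min_{\|a\|_1\le R_1}\mathcal L_{\mathbb P_\theta}(f_a)\le\rho/4.
$$

### 4.2. Proof of Proposition 1

**Choice of constants.** Put $R_2=2\beta_0M+1$. Choose $\varepsilon>0$ so small that

$$
e^{8\varepsilon}-1\le\tau(1-e^{-2\alpha}),\qquad12\varepsilon^2\cosh^2(R_2+1)<\frac{\alpha^2\rho}{8}\Big(\frac\rho2\Big)^M.\tag{7}
$$

These conditions imply $2\varepsilon<\alpha/2$, $e^{4\varepsilon}-1\le\alpha$ and $\varepsilon^2/2\le\rho/10$. Take $s$ from Lemma 4 and put

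$$
j=\Big\lceil\frac{64\max(R_1,R_2)^2}{\varepsilon^2}\Big\rceil,\qquad k=s+2^sj,\qquad\ell=\Big\lceil\frac{16}\rho\,2^k\log\big(2(2/\rho)^k\big)\Big\rceil.
$$

Thus $|S\cup T|\le k$. Finally, let $r=2s+k+\ell+2$.

**The invariant.** We prove by induction that, at the start of each round, $H$ consists of exactly the true edges with an endpoint outside $U$, and $|\widehat\theta_e-\theta_e|\le2\varepsilon$ on these edges. By (7), the invariant implies

$$
y_e\le\widehat y_e\le e^\tau y_e\qquad(e\in E(H)).\tag{8}
$$

Let $\nu$ and $Q_x$ be defined like $\widehat\nu$ and $\widehat Q_x$, with $\mathbb P_\theta$ in place of $\widehat{\mathbb P}$. Then $\nu=\mathbb P_{\theta'}$, where $\theta'=\theta-\widehat\theta$ on $F$ and $\theta'=\theta$ elsewhere. Since $|\theta'|\le|\theta|$, Lemma 3 applies to $\nu$.

**Accuracy of the statistics.** For a sufficiently small constant $\xi$, the event $\mathcal M(r,\xi)$ implies the following.

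(i) Under $\widehat{\mathbb P}$ or $\widehat Q_x$, the loss of each function in the regression ball with at most $j$ nonzero coefficients is within $\varepsilon^2/8$ of its population value.

(ii) The conditional means in step 4 are within $\rho/16$ of their values under $\nu$.

(iii) If $|L|\le\ell$, the statistics in step 5 are within $\varepsilon$ of their values under $\nu$.

Indeed, each statistic is a function of a marginal on at most $r$ vertices. The importance weights are bounded above and below by constants. By Lemma 3(a), so are all denominators and all arguments of logarithms. These bounds are uniform in $U,S,F,T,L$, so the same samples can be reused in every round.

Running Frank–Wolfe on the population loss shows that some function with at most $j$ nonzero coefficients is within $\varepsilon^2/8$ of the population minimum over the ball. The actual fit is within $\varepsilon^2/8$ of the empirical minimum. With (i), it follows that

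$$
\text{every fit has population loss within }\varepsilon^2/2\text{ of the minimum over its ball.}\tag{9}
$$

We assume for now that the simulations in steps 1 and 3 succeed.

**Loose vertices are not skipped.** Let $u$ be loose in $U$. By (8) and (R1), it passes step 1. By (6), both values of $X_u$ have conditional probability at least $\rho/2$ given $X_{U\setminus u}$. Hence every function has population loss at least $\rho\log2$. By (i), the empirical loss of the fit exceeds $\rho/2$, so $u$ passes step 2. Thus each round removes at least half of $U$.

**Vertices that are not skipped have few active neighbors.** Now let $u$ be any vertex that passes both tests, and let $N$ be its set of neighbors in $U$. Passing step 1 gives

$$
\phi^U_{e^{2\tau}\widehat y}(u\nleftrightarrow U\setminus u)\ge\rho/2\quad\text{on }H.
$$

By (5) and (8), the hypotheses of Lemmas 4 and 5 hold. If $|N|\ge M$, then Lemma 5, (9) and (i) bound the empirical loss by $\rho/4+\rho/10+\rho/10<\rho/2$. This is impossible, so $|N|<M$.

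**The local field is nearly linear.** Put $h(z)=\sum_{v\in N}\theta_{uv}z_v$. Under $\nu$, the local field of $X_u$ given $X_S=x$ and $X_{U\setminus u}=z$ is $h(z)+g(x,z)$. Here $g$ is the corresponding local field for the restriction of $\theta'$ to $H$.

On $F$, the weights of $\theta'$ are at most $e^{4\varepsilon}-1\le\alpha\le\widehat y_e/2$. On the rest of $H$ they are at most $\widehat y_e$. Lemmas 2 and 4 therefore give

$$
|g(x,z)-g(x,z')|\le2\operatorname{artanh}(\varepsilon/4)\le\varepsilon.
$$

So for some function $b$,

$$
\big|\operatorname{artanh}\mathbb E_\nu[X_u\mid X_S=x,\ X_{U\setminus u}=z]-h(z)-b(x)\big|\le\varepsilon\qquad\text{for all }x,z.\tag{10}
$$

**The candidate list is short and contains $N$.** By (ii), each $v\in L$ has conditional mean of magnitude at least $1-\rho/4$ on one of the at most $2^k$ atoms of $X_{S\cup T}$. Lemma 3 then gives $|L|\le\ell$.

To prove $N\subseteq L$, assume that $N$ is nonempty, and let

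$$
\mathcal E=\{X_v=\operatorname{sign}\theta_{uv}\text{ for all }v\in N\}.
$$

The function $h$ attains its maximum on $\mathcal E$ and is at least $2\alpha$ smaller off $\mathcal E$. By Lemma 3(a), there is an $x$ with $\nu(\mathcal E\mid X_S=x)\ge(\rho/2)^M$. Fix this $x$.

Balancing the two classes changes the local field by an additive constant. So under $Q_x$ the local field $f^*$ satisfies $|f^*-h-b'|\le\varepsilon$ for some number $b'$. Since $\mathbb E_{Q_x}\tanh f^*=0$, we have $|b'|\le\beta_0M+1$. Thus $h+b'$ lies in the ball of radius $R_2$, and $|f^*|\le R_2+1$.

By (3), the excess loss of $h+b'$ is at most $\varepsilon^2/2$. By (9), that of the fit $\widehat f$ is at most $\varepsilon^2$. Applying (3) again gives

$$
\mathbb E_{Q_x}(\widehat f-f^*)^2\le2\varepsilon^2\cosh^2(R_2+1).
$$

Now $\nu(\cdot\mid X_S=x)\le2Q_x$, and $\widehat f$ depends only on $X_T$. Consequently

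$$
\mathbb E_\nu\big[\operatorname{Var}_\nu(h\mid X_{S\cup T})\bigm|X_S=x\big]\le2\,\mathbb E_{Q_x}(\widehat f-h-b')^2\le12\varepsilon^2\cosh^2(R_2+1).\tag{11}
$$

On an atom where $\mathcal E$ has conditional probability $\pi$, the variance of $h$ is at least $4\alpha^2\pi(1-\pi)$. If $\pi<1-\rho/32$ on every atom with $X_S=x$, then the left side of (11) is at least $(\alpha^2\rho/8)(\rho/2)^M$. This contradicts (7).

Hence some atom has $\pi\ge1-\rho/32$. On that atom, every $v\in N$ has conditional mean of magnitude at least $1-\rho/16$. By (ii), $N\subseteq L$.

**Correct estimation.** Since $N\subseteq L$, the function $h$ is determined by $X_L$. Averaging over the other active spins shows that (10) still holds when we condition only on $X_{S\cup L}$.

The population statistic in step 5 is half the change in this local field when $X_v$ changes from $-1$ to $1$. It is therefore within $\varepsilon$ of $\theta_{uv}$. By (iii), $|\widehat\theta_{uv}-\theta_{uv}|\le2\varepsilon<\alpha/2$. So exactly the edges from $u$ to $N$ are accepted, with the correct signs. The error bound does not grow from one round to the next, and the invariant is preserved.

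When $|U|\le1$, all edges have been found. Each removed vertex contributed fewer than $M$ edges, so $|E|\le Mp$. Since $U$ halves in each round, at most $2p$ pairs (round, vertex) are examined. We run steps 1 and 3 with failure probability at most $1/(8p^2)$ each. The total failure probability is then at most $1/(2p)$. ∎

## 5. Uniform convergence of sample marginals

**Proof of Theorem 1(a).** The event $\mathcal M(r,\xi)$ involves at most $r(2p)^r$ probabilities. By Hoeffding's inequality,

$$
\mathbb P\big(\mathcal M(r,\xi)^c\big)\le2r(2p)^re^{-2n\xi^2}.
$$

This is at most $1/(2p)$ when $n\ge C\log p$ and $C$ is a sufficiently large constant. Proposition 1 now gives the success probability.

Each of the at most $2p$ pairs (round, vertex) requires $O(np)$ operations on the data. It also requires $O(\log^2p)$ random-cluster draws on graphs with $O(p)$ edges. The bound on the running time follows from (R4). ∎

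Part (b) is proved in Section 7.

## 6. Necessity and examples

### 6.1. A locked pair prevents recovery

Lower bounds based on highly correlated pairs appear in [21, 22]. The following form needs no edges to be added, so it stays inside any class of the kind we consider.

**Proposition 2.** *Suppose that $\mathbb P_\theta(X_u\ne X_v)=\delta_0$, and that exchanging $u$ and $v$ is not an automorphism of the graph. Take $m$ disjoint copies of the model. In each copy, independently, exchange the labels $u$ and $v$ with probability $1/2$. From $n$ samples, any estimator recovers the resulting graph with probability at most*

$$
\big(1-\tfrac12(1-\delta_0)^n\big)^m.
$$

*Proof.* Call a copy silent if its two special spins agree in all $n$ samples. Copies are silent independently, each with probability $(1-\delta_0)^n$. Given the data, the $m$ exchanges are independent. In a silent copy the two possibilities have equal likelihood. Different choices give different graphs, so the conditional probability of success is at most $2^{-\#\{\text{silent copies}\}}$. Taking expectations proves the claim. ∎

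**Proof of Corollary 1.** For (a), choose $\eta\in(0,1)$ with $(1+\eta)\beta<\beta_c$. By monotonicity of $\Delta$, condition (A2) holds with a single $\delta>0$ for all the models concerned. Theorem 1(a) applies. If $\beta<\beta_c/2$, choose $\eta$ with $2(1+\eta)\beta<\beta_c$ and use Theorem 1(b).

For (b), the class contains graphs with a pair $u,v$ whose disagreement probability $\delta_0$ at coupling $\beta$ is arbitrarily small. Once $\delta_0<1/(1+e^{2\beta})$, the vertex $u$ has a neighbor $w\ne v$. If exchanging $u$ and $v$ is an automorphism, delete the edge $uw$. This destroys the automorphism and multiplies $\delta_0$ by at most $e^{2\beta}$. So we may assume that Proposition 2 applies, with $\delta_0\le1/2$ arbitrarily small.

Fix such a graph, with $p_0$ vertices. Take $m=\lfloor p/p_0\rfloor$ copies and add isolated vertices. If $n\le(\log p)/(4\delta_0)$, then $(1-\delta_0)^n\ge p^{-1/2}$. The success probability is then at most $\exp(-m/(2\sqrt p))$, which tends to zero. Hence $\liminf n^*(p)/\log p\ge1/(4\delta_0)$, and $\delta_0$ is arbitrarily small. ∎

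### 6.2. Outerplanar graphs

Remark (a) gives classes with $\beta_c=\infty$. A class containing all the graphs $K_{2,m}$ has $\beta_c=0$. The threshold can also lie strictly in between.

**Corollary 2.** *For outerplanar graphs, $\beta_c=\frac12\log2$. Thus $n^*(p)=O(\log p)$ for $\beta<\frac12\log2$. For $\beta>\frac12\log2$, we have $n^*(p)=\Omega(p^{2\beta/\log2-1})$.*

*Proof.* Describe a ferromagnet with two terminals by the odds $z\ge1$ that they agree. Odds multiply under parallel composition. Series composition gives $(z_1z_2+1)/(z_1+z_2)$, which is nondecreasing in both arguments.

Suppose $e^{2\beta}<2$, and let $z_*\ge e^{2\beta}$ solve $z_*=\frac12e^{2\beta}(z_*+1/z_*)$. By monotonicity, it suffices to consider triangulated polygons. Such a polygon with boundary edge $ab$ is either that single edge, or that edge in parallel with two smaller polygons in series. By induction, the odds for $a,b$ are at most $z_*$. A chord divides the polygon into two, so any adjacent pair has odds at most $z_*^2$.

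If $u,v$ are not adjacent, there is a triangle $uab$ whose side $ab$ separates $u$ from $v$. The part containing $u$ consists of two polygons based on $ua$ and $ub$. Given $X_a,X_b,X_v$, the odds for either value of $X_u$ are therefore at most $z_*^2$. Thus $\Delta\ge1/(1+z_*^2)$.

Now suppose $e^{2\beta}>2$. Let $G_0$ be an edge, and let $G_{i+1}$ be an edge in parallel with two copies of $G_i$ in series. The graph $G_i$ is outerplanar and has $2^i+1$ vertices. Its terminal odds satisfy $z_{i+1}\ge\frac12e^{2\beta}z_i$, so its terminals disagree with probability $\delta_0\le(2e^{-2\beta})^i$. For $i\ge2$, exchanging the terminals is not an automorphism. Proposition 2 with $m=1$ gives $n^*(p)\ge1/(2\delta_0)$ whenever $2^i+1\le p$. Taking the largest such $i$ completes the proof. ∎

## 7. Extensions

### 7.1. Nearly quadratic time

**Proof of Theorem 1(b).** Replace $\phi^U_y$ throughout by the product measure in which $e$ is open with odds $y_e$. This measure does not depend on $U$. It satisfies (R1) and (R3). It also satisfies (1), because given all the spins, the edges in (R2) are independent with odds at most $y_e$. The bounds (5) remain valid because the hypothesis of (b) implies (A2).

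Only the proof of Lemma 1 uses another property of $\phi$. It needs random spins $Y$ satisfying (4) and inequality (13) of Appendix A. To obtain them, draw the product measure with odds $e^{5\tau}y$ and give its clusters independent uniform signs. Then (13) is immediate.

For (4), consider the ferromagnet $2(1+\eta)|\theta|$. By (R1), its random-cluster measure dominates the product measure with odds

$$
\tfrac12\big(e^{4(1+\eta)|\theta_e|}-1\big)\ge(1+\eta)y_e=e^{5\tau}y_e.
$$

Hence $\mathbb P(Y_u\ne Y_v)\ge\Delta(2(1+\eta)\theta)\ge\delta$. All other proofs are unchanged.

A draw from the product measure and its connectivity computations take time $O(p)$. The total time is therefore $O(p^2\log^2p)$. ∎

### 7.2. External fields

Suppose that the model has external fields, each either zero or of magnitude at least $\alpha$. Add a vertex $0$, coupled to each vertex by its field. Appending $X_0=1$ to a sample and multiplying the result by an independent uniform sign gives a sample from the enlarged zero-field model. Theorem 1 applies whenever this enlarged model satisfies (A2).

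## 8. Conclusion

For every class of graphs closed under subgraphs and disjoint unions, the threshold for Ising model selection from $O(\log p)$ samples is the threshold at which two spins become locked. Below it, one polynomial-time method succeeds for all signs of the couplings and all degrees.

Our result does not decide the critical case $\beta=\beta_c$ in general. It also leaves a large gap in the dependence on $\delta$: the lower bound has order $\delta^{-1}\log p$, while the constant in the upper bound is of tower type. It would be interesting to know whether $\delta^{-O(1)}\log p$ samples suffice for fixed $\alpha$ and $\eta$, and whether a similar threshold governs pairwise models on larger alphabets.

## Appendix A. Proof of the isolation lemma

Write $\phi_t=\phi^U_{e^ty}$, with expectation $\mathbb E_t$. For a nonempty proper subset $B\subset U$, let $\kappa_B(\omega)$ be the least number of open edges that must be closed to disconnect $B$ from $U\setminus B$. Let $D_B=\{\kappa_B=0\}$, and write $\kappa_u=\kappa_{\{u\}}$.

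**Large cuts are unlikely to close.** We use the steepness argument of Grimmett and Piza [15]. Opening one edge increases $\kappa_B$ by at most one, so $\sum_e\omega_e-\kappa_B$ is increasing. By the FKG inequality,

$$
\frac d{dt}\phi_t(D_B)=\operatorname{Cov}_t\Big(\sum_e\omega_e,1_{D_B}\Big)\le\operatorname{Cov}_t(\kappa_B,1_{D_B})=-\phi_t(D_B)\,\mathbb E_t\kappa_B.
$$

Since $\mathbb E_t\kappa_B$ is nondecreasing in $t$,

$$
\phi_{5\tau}(D_B)\le\exp(-\tau\,\mathbb E_{4\tau}\kappa_B).\tag{12}
$$

Let $Y$ be the ferromagnet in (4), and let $\sigma_B\in\{-1,1\}^U$ be negative exactly on $B$. Summing the Edwards–Sokal weights over the spins outside $U$ gives $\mathbb P(Y_U=\sigma_B)=\mathbb P(Y_U\equiv1)\,\phi_{5\tau}(D_B)$. In particular,

$$
\mathbb P(Y_U=\sigma_B)\le\phi_{5\tau}(D_B).\tag{13}
$$

**Entropy bounds the average cut.** We use the fractional form of the Lovász–Cherkassky theorem [7, 18]. In any graph with unit edge capacities and terminal set $U$, there is a fractional packing of paths between distinct terminals whose total weight is half the sum, over $u\in U$, of the minimum cut between $u$ and $U\setminus u$.

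Choose such a packing in the open graph of each $\omega$. For an unordered pair $uv$, let $w_{uv}$ be the expected weight of the paths between $u$ and $v$ under $\phi_{4\tau}$. Then

$$
\sum_{uv}w_{uv}=\frac12\sum_{u\in U}\mathbb E_{4\tau}\kappa_u,\qquad\mathbb E_{4\tau}\kappa_B\ge\sum_{u\in B,\ v\in U\setminus B}w_{uv}.
$$

By (12) and (13), every $\sigma\in\{-1,1\}^U$ satisfies

$$
-\log\mathbb P(Y_U=\sigma)\ge\tau\sum_{uv}w_{uv}1\{\sigma_u\ne\sigma_v\}.
$$

(For constant $\sigma$ this is trivial.) Average over $\sigma=Y_U$. The entropy of $Y_U$ is at most $|U|\log2$, so (4) gives

$$
|U|\log2\ge\frac{\tau\delta}2\sum_{u\in U}\mathbb E_{4\tau}\kappa_u.
$$

Thus at least half of the vertices $u\in U$ have $\mathbb E_{4\tau}\kappa_u\le4/(\tau\delta)$. With $K=\lceil8/(\tau\delta)\rceil$, each of them satisfies $\phi_{4\tau}(\kappa_u\le K)\ge1/2$.

**Small cuts close when the weights are lowered.** This is a standard sprinkling argument. For an increasing event $A$ and $t\le5\tau$, monotonicity and (5) give

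$$
\operatorname{Cov}_t(\omega_e,1_A)\ge\phi_t(\omega_e=0)\,\phi_t(\omega\in A,\ \omega\setminus e\notin A)\ge\delta\,\phi_t(\omega\in A,\ \omega\setminus e\notin A).
$$

Here $\omega\setminus e$ is $\omega$ with $e$ closed. Put $a_i(t)=\phi_t(\kappa_u\le i)$. If $\kappa_u=i\ge1$, closing some edge lowers $\kappa_u$. Taking $A=\{\kappa_u\ge i\}$ and summing over $e$, we obtain

$$
-a_{i-1}'(t)\ge\delta\big(a_i(t)-a_{i-1}(t)\big).
$$

Since $a_i$ is nonincreasing in $t$, integration yields

$$
a_{i-1}(t-\tau/K)\ge(1-e^{-\delta\tau/K})\,a_i(t).
$$

Apply this $K$ times, starting from $t=4\tau$. The result is $a_0(3\tau)\ge\rho:=\frac12(1-e^{-\delta\tau/K})^K$, which proves Lemma 1. ∎

## Appendix B. Proofs of Lemmas 2, 3 and 5

### B.1. Proof of Lemma 2

The proof is a disagreement coupling in the style of van den Berg and Maes [24], applied to edge variables. Add an external field $b$ at $u$, which changes $f$ to $f+b$. Consider two copies of the Edwards–Sokal measure with this field. Both are conditioned on $X_S=x$, and they are conditioned on $X_{U\setminus u}=z$ and $X_{U\setminus u}=z'$ respectively.

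The field does not affect the conditional law given $X_{U\cup S}$. So (1), with $U\cup S$ in place of $U$, holds in each copy after averaging over $X_u$. By (1) and (R1), we can reveal edges one at a time, in any adaptive order, so that both edge configurations stay below a third configuration $\omega^*\sim\phi^{U\cup S}_{y'}$. It suffices to use a common uniform variable for each edge.

Start with $W=U\setminus u$. While there is an unrevealed edge from $W$ to $V\setminus(W\cup S)$, reveal it. If it is open in $\omega^*$, add its other endpoint to $W$. At termination, all edges from $W$ to $V\setminus(W\cup S)$ are closed in both copies.

Conditionally on what has been revealed, the spins on $V\setminus(W\cup S)$ then have the same law in both copies. This law is the Ising model on that set, with the fields induced by $x$ and $b$. So the two values of $X_u$ can be made equal unless $u\in W$, and this event implies $\omega^*\in A_S$. Therefore

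$$
\tfrac12\big|\tanh(f(x,z)+b)-\tanh(f(x,z')+b)\big|\le\phi^{U\cup S}_{y'}(A_S).
$$

Choosing $b=-\frac12(f(x,z)+f(x,z'))$ proves the lemma. ∎

### B.2. Proof of Lemma 3

Order any set $B$ by placing a vertex that is loose in $B$ last, and recursing on the remainder. By (6) and (R1), each spin takes each value with conditional probability at least $\rho/2$ given the earlier ones. For the first spin this holds by symmetry. This proves (a).

For (b), let $B$ be the set of vertices in question, and let $\sigma_v$ be the sign of $\mathbb E_{\theta'}[X_v\mid A]$. Let $J$ count the $v\in B$ with $X_v\ne\sigma_v$. Then $\mathbb E_{\theta'}[J\mid A]\le\rho|B|/8$, so Markov's inequality gives

$$
\mathbb P_{\theta'}(J\le\rho|B|/4)\ge\tfrac12\mathbb P_{\theta'}(A).
$$

By the ordering above, $J$ dominates a binomial variable with parameters $|B|$ and $\rho/2$. Chernoff's bound shows that the left side is at most $e^{-\rho|B|/16}$, and (b) follows. ∎

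### B.3. Proof of Lemma 5

Let $N$ be the set of neighbors of $u$ in $U$, with $m=|N|\ge2$. Put $h=\sum_{v\in N}\theta_{uv}X_v$. Let $\mathbb P_0$ be the model with the edges from $u$ to $N$ deleted, so that $\mathbb P_\theta\propto e^{X_uh}\,\mathbb P_0$.

Edges inside $U\setminus u$ do not affect the wired probability that $u\nleftrightarrow U\setminus u$. Hence (6) gives $\mathbb P_0(X_u=\pm1\mid X_{U\setminus u})\ge\rho/4$. It follows that

$$
\mathbb E_0e^{X_uh}\ge(\rho/2)\,\mathbb E_0\cosh h.
$$

In the Edwards–Sokal coupling for $\mathbb P_0$, let $J$ count the vertices $v\in N$ with $v\nleftrightarrow N\setminus v$. By (R2) and Lemma 1 applied to $N$, we have $\mathbb E_0J\ge\rho m/2$.

Given $\omega$, the variable $h$ is a sum of independent symmetric two-valued terms, one for each cluster. At least $J$ of these have magnitude at least $\alpha$. Thus $\mathbb E_0[\cosh h\mid\omega]\ge(\cosh\alpha)^J$. By Jensen's inequality,

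$$
\mathbb E_0\cosh h\ge e^{2c_0m},\qquad c_0:=(\rho/4)\log\cosh\alpha.
$$

Consequently

$$
\mathbb P_\theta(X_uh\le c_0m)\le\frac{e^{c_0m}}{\mathbb E_0e^{X_uh}}\le\frac2\rho e^{-c_0m}.
$$

The function $R_1h/(\beta_0m)$ lies in the ball of radius $R_1$. Its loss is at most

$$
e^{-2R_1c_0/\beta_0}+(2R_1+1)\frac2\rho e^{-c_0m}.
$$

Choose $R_1$ so that the first term is at most $\rho/8$. Then choose $M\ge2$ so that the second is at most $\rho/8$ for all $m\ge M$. ∎

## Appendix C. Proof of the separation lemma

### C.1. Monotone events are nearly determined by few edges

We first prove an algorithmic statement in the spirit of Friedgut's junta theorem [11].

Consider a graph wired on $U$, with weights $w_e\ge2\alpha$ satisfying $e^\tau w_e\le1/\delta$. Fix $\lambda\in\{0,\frac12\}$ and a decreasing event $D$. For an edge set $F$ and $t\in[0,\tau]$, let $\phi_{F,t}$ be the measure with weights $\lambda w_e$ on $F$ and $e^tw_e$ elsewhere. Define

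$$
\mathcal V(F,t)=\mathbb E_{\phi_{F,t}}\operatorname{Var}(1_D\mid\omega_F).
$$

**Lemma 6.** *For each constant $\zeta\in(0,1)$, a randomized procedure using $O(\log^2p)$ draws finds $F$ and $t$ with $\mathcal V(F,t)\le\zeta$, with probability at least $1-1/(16p^2)$. The size of $F$ is at most a constant.*

*Proof.* Given $\omega_F$, the odds that an edge $e\notin F$ is open lie in $[\alpha,1/\delta]$. So there is a constant $b\in(0,1)$ with two properties. First, $\operatorname{Var}(\omega_e\mid\omega_F)\ge b$. Second, adding $e$ to $F$ lowers its conditional probability of being open by at least $b$, since this at least halves its weight. Define $m_0$, $\gamma$, $k$ and $t_i$ by

$$
c_*b\,\frac\zeta4\log\frac1{2m_0}=\frac6\tau,\qquad\gamma=\frac{b\zeta m_0}6,\qquad k=\lceil1/\gamma\rceil+1,\qquad t_i=\tau\Big(1-\frac ik\Big).
$$

**The procedure.** Start from $F_0=\emptyset$. At stage $i=1,\dots,k$, put $F=F_{i-1}$ and draw $O(\log p)$ independent uniform values $t\in[t_i,t_{i-1}]$. For each, estimate $\mathcal V(F,t)$ to within $\zeta/4$. If an estimate is at most $3\zeta/4$, stop and return that pair $(F,t)$.

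Otherwise, for each drawn $t$ and each possible value $\sigma$ of $\omega_F$, consider the measure $\phi_{F,t}(\cdot\mid\omega_F=\sigma)$. Estimate the influences on $D^c$ of all edges outside $F$, to within $m_0/4$. Let $e(t,\sigma)$ be an edge with the largest estimate, and put

$$
F^t=F\cup\{e(t,\sigma):\sigma\}.
$$

Estimate $\phi_{F^t,t}(D)$ to within $\gamma$. Take $F_i$ to be the set $F^t$ with the largest estimate.

Since $|F_i|\le|F_{i-1}|+2^{|F_{i-1}|}$, all these sets have constant size. For each $t$, the estimates need $O(\log p)$ draws in total. The same draws serve for all edges, because each edge is open and closed with probability bounded below. We assume that all estimates are accurate. Then any returned pair satisfies $\mathcal V(F,t)\le\zeta$.

**The procedure stops.** Put $\Phi_i=\phi_{F_i,t_i}(D)$. We show that a stage that does not stop gives $\Phi_i\ge\Phi_{i-1}+\gamma$. This suffices, because $k\gamma>1$.

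Note that $\phi_{F,t}(D)$ is nondecreasing in $F$ and nonincreasing in $t$. If $\phi_{F,t_i}(D)\ge\Phi_{i-1}+\gamma$, the claim follows at once. Otherwise, on at least half of $[t_i,t_{i-1}]$,

$$
-\frac d{dt}\phi_{F,t}(D)\le\frac{2\gamma k}\tau\le\frac6\tau.
$$

With the required probability, one of the drawn values of $t$ satisfies this inequality. Fix it. Given $\omega_F=\sigma$, let $v(\sigma)$ be the variance of $1_D$ and let $m(\sigma)$ be the largest influence.

The conditional expectations of $\omega_e$ and $1_{D^c}$ given $\omega_F$ are both increasing, so they are positively correlated. The conditional covariances are nonnegative. Applying (2) to the conditional measures therefore gives

$$
\frac6\tau\ge\sum_{e\notin F}\operatorname{Cov}(\omega_e,1_{D^c})\ge\mathbb E\sum_{e\notin F}\operatorname{Cov}(\omega_e,1_{D^c}\mid\omega_F)\ge c_*b\log\frac1{2m_0}\;\mathbb E\big[v\,1\{m<m_0\}\big].
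$$

Thus $\mathbb E[v\,1\{m<m_0\}]\le\zeta/4$. The stage did not stop, so $\mathbb Ev>\zeta/2$. Since $v\le1/4$, the event $\{m\ge m_0\}$ has probability at least $\zeta$.

For each $\sigma$ in this event, $e(t,\sigma)$ has influence at least $m_0/2$. Changing the weight of an edge does not change the laws conditional on its state. So adding $e(t,\sigma)$ to $F$ raises the conditional probability of $D$ by at least $bm_0/2$. Adding further edges cannot lower it.

Finally, $\sigma\mapsto\phi_{F^t,t}(D\mid\omega_F=\sigma)$ is decreasing, and $\phi_{F^t,t}$ is dominated by $\phi_{F,t}$. Hence

$$
\begin{aligned}
\phi_{F^t,t}(D)&\ge\sum_\sigma\phi_{F,t}(\omega_F=\sigma)\,\phi_{F^t,t}(D\mid\omega_F=\sigma)\\
&\ge\phi_{F,t}(D)+\zeta bm_0/2\ \ge\ \Phi_{i-1}+3\gamma.
\end{aligned}
$$

Selecting the largest estimate loses at most $2\gamma$, and lowering the level to $t_i$ loses nothing. Therefore $\Phi_i\ge\Phi_{i-1}+\gamma$. ∎

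### C.2. Proof of Lemma 4

Put $\varepsilon'=\varepsilon/12$. We apply Lemma 6 twice. The first application finds the vertices to condition on. Conditioning on them wires them to $U$, which may create new connections. The second application finds edges whose weakening compensates for this.

**The set $S$.** Apply Lemma 6 on $H$ with

$$
w=e^\tau\widehat y,\qquad\lambda=0,\qquad D=\{u\nleftrightarrow U\setminus u\},\qquad\zeta=\rho\varepsilon'/4.
$$

Call the resulting edge set $F'$, and put $s'=|F'|$. Since $\lambda=0$, the edges of $F'$ are deleted and $\mathcal V$ is simply the variance of $1_D$. By hypothesis and monotonicity, $D$ has probability at least $\rho/2$. Hence $D^c$ has probability at most $\varepsilon'$. Lowering the weights if necessary, we obtain

$$
\phi^U_{e^\tau\widehat y}(D^c)\le\varepsilon'\qquad\text{on }H':=H-F'.\tag{14}
$$

Let $S$ consist of one endpoint outside $U$ from each edge of $F'$. Then $|S|\le s'$, the event $A_S$ depends only on the edges of $H'$, and $A_S\subseteq D^c$.

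**The set $F$.** Apply Lemma 6 on $H'$, still wired on $U$, with

$$
w=\widehat y,\qquad\lambda=\tfrac12,\qquad\text{the event }A_S^c,\qquad\zeta=4^{-s'}\varepsilon'/2.
$$

Let $(F,t)$ be the result. In the rest of the proof, $\phi_{F,t}$ and $\phi_{\emptyset,t}$ refer to this second application. Define the increasing event

$$
\mathcal A=\big\{\phi_{F,t}(A_S\mid\omega_F)\ge\tfrac12\big\},
$$

which depends only on $\omega_F$. Outside $\mathcal A$, the conditional probability of $A_S$ is at most twice its conditional variance. Thus

$$
\phi_{F,t}(A_S\setminus\mathcal A)\le2\zeta.\tag{15}
$$

The measures $\phi_{F,t}$ and $\phi_{\emptyset,t}$ have the same conditional laws given $\omega_F$. With (14), this gives

$$
\phi_{\emptyset,t}(\mathcal A)\le2\,\phi_{\emptyset,t}(A_S)\le2\varepsilon'.\tag{16}
$$

**Comparison with the measure wired on $U\cup S$.** Let $\psi$ be the measure on all of $H$, wired on $U\cup S$, with weights $\widehat y_e/2$ on $F$ and $e^t\widehat y_e$ elsewhere. It dominates every measure $\phi^{U\cup S}_{y'}$ in the statement of the lemma. It therefore suffices to bound $\psi(A_S)$.

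Let $\omega'$ be the restriction of $\omega$ to $H'$. Each edge of $F'$ and each vertex of $S$ lowers the cluster count by at most one, so

$$
k_U(\omega')-2s'\le k_{U\cup S}(\omega)\le k_U(\omega').
$$

The marginal of $\psi$ on $H'$ thus has density at most $4^{s'}$ with respect to $\phi_{F,t}$. By (15), $\psi(A_S\setminus\mathcal A)\le\varepsilon'$.

Under $\psi$, each edge $e\in F$ has conditional odds at most $\widehat y_e/2$ of being open. Under $\phi_{\emptyset,t}$, its conditional odds are at least $\widehat y_e/2$. So the law of $\omega_F$ under $\psi$ is dominated by its law under $\phi_{\emptyset,t}$. By (16), $\psi(\mathcal A)\le2\varepsilon'$.

Altogether, $\psi(A_S)\le3\varepsilon'=\varepsilon/4$. Both $S$ and $F$ have constant size, and the two applications of Lemma 6 fail with total probability at most $1/(8p^2)$. ∎
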